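\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Cm}{\mathcal{C}^{\mathcal{M}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\dd}{\mathrm{d}}

\title[Integration by parts and Denjoy-Carleman regularity]
{Integration by parts with Jacobians and the Denjoy-Carleman wave-front set
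of solutions of a nonlinear PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Braun Rodrigues and
da Silva: if $u$ is a $\Cl^2$ solution of $u_t=f(x,t,u,u_x)$, where $f$ belongs
to a regular, possibly quasianalytic, Denjoy-Carleman class $\Cm$ in $(x,t)$ and
is holomorphic in the other variables, then
\[
\WF_\M(u)\subset\Char(L^u),
\]
where $L^u$ is the linearized operator. The required decay of order $k$ is
obtained by integrating by parts $k$ times, in a way that never takes a third
derivative of $u$. The argument uses neither approximate solutions nor
almost-analytic extensions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex-valued solution $u$, of class $\Cl^2$ in an open subset of
$\R^N\times\R$, of the equation
\begin{equation}\label{eq:pde}
u_t=f(x,t,u,u_x).
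\end{equation}
Here $f(x,t,\zeta)$ is smooth, and holomorphic in
$\zeta=(\zeta_0,\dots,\zeta_N)$. The principal part of the linearization of
\eqref{eq:pde} at $u$ is the vector field
\begin{equation}\label{eq:Lu}
L^u=\frac{\partial}{\partial t}-\sum_{j=1}^N
\frac{\partial f}{\partial\zeta_j}(x,t,u,u_x)\frac{\partial}{\partial x_j}.
\end{equation}
Although its coefficients are only $\Cl^1$, the solution is microlocally as
regular as $f$ away from $\Char(L^u)$. This is due to J.-Y. Chemin \cite{chemin}
in the smooth category (see also C. H. Asano \cite{asano}) and to N. Hanges and
F. Treves \cite{HT} in the analytic one. Gevrey classes were treated by
R. F. Barostichi and G. Petronilho \cite{BP}, and strongly non-quasianalytic
classes by Z. Adwan and G. Hoepfner \cite{AH}. N. Braun Rodrigues and
A. V. da Silva Jr. \cite[Theorem 4.5]{BS1} then proved
\begin{equation}\label{eq:main}
\WF_\M(u)\subset\Char(L^u)
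\end{equation}
for every regular Denjoy-Carleman class. Our purpose is to give a simpler proof
of their theorem under the same hypotheses. In particular, quasianalytic classes
are allowed and moderate growth is not assumed.

The shortest earlier proof that we know is in a later paper by the same authors
\cite[Sections 2 and 3]{BS2}, which removes an implicit function argument from
\cite{BS1}. It starts from an estimate for the iterates of the Hamiltonian vector
field of the equation. It then needs four more steps: passing to a rotated
equation in extra variables, constructing approximate solutions by the method of
E. M. Dyn'kin \cite{dynkin}, correcting the vector field so that it has exact
first integrals, and deforming the FBI integral along these first integrals while
estimating the resulting complex phase. We keep the estimate for the iterates,
which we prove by one induction. We replace the other four steps by an elementary
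identity, applied with standard cutoff functions.

The idea is that of non-stationary phase. Write $y=(x,t)\in\R^n$. We have to
estimate $\int e^{-\lambda\phi}g\,\dd y$, where $g$ is a localization of $u$ and,
away from the characteristic set, $L^u\phi\neq0$. It is natural to integrate by
parts with $X=(L^u\phi)^{-1}L^u$. The transpose of $X$, however, contains
$\operatorname{div}X$, which is merely continuous, so the usual procedure stops
after one step. The remedy is to write $\dd y=\dd y_1\wedge\dots\wedge\dd y_n$ and
let $X$ act under each differential. This gives
\begin{equation}\label{eq:formula}
\lambda^k\int e^{-\lambda\phi}g\,\dd y
=\sum_{\nu_0+\dots+\nu_n=k}\frac{k!}{\nu_0!\cdots\nu_n!}
\int e^{-\lambda\phi}\,(X^{\nu_0}g)\,
\dd(X^{\nu_1}y_1)\wedge\dots\wedge\dd(X^{\nu_n}y_n).
\end{equation}
Because of the equation, every iterate on the right is a smooth function of
$(y,u,u_x)$. It is therefore $\Cl^1$, with bounds that can be read off from $f$,
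and \eqref{eq:main} follows by taking absolute values.

The ingredients have the following sources. The use of the Hamiltonian vector
field (Lemma \ref{lem:chain}) comes from \cite{HT}, and it is applied directly to
the coordinate functions $y$ and $\zeta_0$ in \cite{BS2}. Lemma \ref{lem:iter} is
a variant of estimates in \cite{BP,AH}. The cutoff functions are those of
Ehrenpreis and H\"ormander. Combining them with repeated integration by parts is
H\"ormander's method for linear equations \cite[Section 8.6]{hormander}; see
\cite{BCM} for iterates and \cite{furdos} for ultradifferentiable coefficients.
Lemma \ref{lem:jacobian} is a $\Cl^1$ form of the classical fact that the Lie
derivative of a compactly supported form of top degree has integral zero. Our
contribution is the use of \eqref{eq:formula} to make the linear method work for
$\Cl^2$ solutions of \eqref{eq:pde}.

Section \ref{sec:DC} contains the definitions and the cutoff functions. In
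Section \ref{sec:parts} we prove \eqref{eq:formula} and the estimate for iterates.
In Section \ref{sec:pde} we deduce \eqref{eq:main}, which is Theorem
\ref{thm:main}. We end with a complement that this proof does not use: a short
construction of the approximate solutions of $L^u$ obtained in
\cite[Theorem 4.3]{BS1}.

\section{Denjoy-Carleman classes}\label{sec:DC}

We write $\Z_+=\{0,1,2,\dots\}$. Following \cite{dynkin,BS1}, a positive sequence
$\M=(M_k)_{k\in\Z_+}$ is called \emph{regular} when $m_k=M_k/k!$ satisfies
\begin{enumerate}
\item[a)] $m_0=m_1=1$;
\item[b)] $m_k^2\le m_{k-1}m_{k+1}$ for $k\ge1$;
\item[c)] $m_{k+1}\le c^km_k$ for all $k$, with some constant $c\ge1$;
\item[d)] $m_k^{1/k}\to\infty$.
\end{enumerate}
We fix such a sequence. By a) and b), the quotients $q_k=m_k/m_{k-1}$ satisfy
$1=q_1\le q_2\le\cdots$. Hence $m_k\ge1$ and $m_jm_k\le m_{j+k}$, that is,
\begin{equation}\label{eq:M1}
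k!\le M_k,\qquad \binom{j+k}{j}M_jM_k\le M_{j+k}.
\end{equation}
By c) we have $M_{k+1}\le(2c)^kM_k$, and so
\begin{equation}\label{eq:M2}
M_{k+p}\le(2c)^{p(k+p)}M_k,\qquad k,p\in\Z_+.
\end{equation}

A function $\Phi(y,\zeta)$ on an open set $\mathcal O\subset\R^n\times\C^n$ will
be called \emph{admissible} if it is $\Ci$ and holomorphic in $\zeta$. Let
$\partial_1,\dots,\partial_{2n}$ be the $n$ real derivatives in $y$ and the $n$
complex derivatives in $\zeta$. Once a compact set $K\subset\mathcal O$ is given,
we put
\[
\|\Phi\|_r=\max_{|\alpha|=r}\,\sup_K|\partial^\alpha\Phi|,\qquad r\in\Z_+.
\]
Leibniz' rule and the identity
$\sum_{\beta\le\alpha,\,|\beta|=s}\binom\alpha\beta=\binom{|\alpha|}{s}$ give
\begin{equation}\label{eq:leibniz}
\|\Phi\Psi\|_r\le\sum_{s=0}^r\binom rs\|\Phi\|_s\|\Psi\|_{r-s}.
\end{equation}

Let $\A(\mathcal O)$ be the space of admissible functions that are \emph{of class
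$\Cm$ in $y$}. This means that on each compact subset of $\mathcal O$ there is a
bound $|\partial_y^\alpha\Phi|\le A^{|\alpha|+1}M_{|\alpha|}$, with $A$ independent
of $\alpha$. Since $M_{|\alpha|}\beta!\le M_{|\alpha|+|\beta|}$, Cauchy's
inequalities in $\zeta$ show that it is equivalent to require, on each compact
set, a bound
\[
\|\Phi\|_r\le A^{r+1}M_r,\qquad r\in\Z_+.
\]
By \eqref{eq:M1}--\eqref{eq:leibniz}, the space $\A(\mathcal O)$ is closed under
products and derivatives. It contains the polynomials in $(y,\zeta)$.

We use the same wave-front set as \cite{BS1,BS2}. It is defined through the FBI
transform, which for a continuous function $v$ with compact support is
\[
\F[v](z,\xi)=\int e^{i(z-y)\cdot\xi-|\xi||z-y|^2}v(y)\,\dd y,
\qquad z,\xi\in\R^n.
\]

\begin{defn}\label{def:WF}
Let $u$ be continuous in an open set $\Omega\subset\R^n$, and let
$(y_0,\xi_0)\in\Omega\times(\R^n\setminus\{0\})$. Then
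$(y_0,\xi_0)\notin\WF_\M(u)$ means that
\[
|\F[\chi u](z,\xi)|\le C^{k+1}M_k|\xi|^{-k},
\qquad k\in\Z_+,\quad z\in V,\quad\xi\in\Gamma,
\]
for some $\chi\in\Ci_c(\Omega)$ equal to $1$ near $y_0$, some neighborhood $V$ of
$y_0$, some open cone $\Gamma\subset\R^n\setminus\{0\}$ containing $\xi_0$, and
some $C>0$.
\end{defn}

H\"ormander's definition by the Fourier transform is equivalent to this one
\cite{furdos}. We shall not need the equivalence, since our proof gives both
estimates at once (Remark \ref{rmk:other}).

Let $B_r$ denote the open ball of radius $r$ centered at $y_0$.

\begin{lem}\label{lem:cutoff}
Given $\rho>0$, there are $C_0\ge1$ and functions $\chi_k\in\Ci_c(B_{4\rho})$,
$k\in\Z_+$, such that $0\le\chi_k\le1$, $\chi_k=1$ on $B_{2\rho}$, and
\[
|\partial^\alpha\chi_k|\le C_0^k\,|\alpha|!,\qquad|\alpha|\le k.
\]
\end{lem}

\begin{proof}
Take $\psi\in\Ci_c(\{|y|<\rho\})$ with $\psi\ge0$ and $\int\psi=1$, and let
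$\gamma=\max_l\|\partial_l\psi\|_{L^1}$. For $k\ge1$, let $\chi_k$ be the
convolution of the indicator function of $B_{3\rho}$ with $k$ copies of
$k^n\psi(ky)$. If $|\alpha|\le k$, we can place each derivative on a different
copy, so
$|\partial^\alpha\chi_k|\le(\gamma k)^{|\alpha|}\le e^{\gamma k}|\alpha|!$.
Finally, set $\chi_0=\chi_1$.
\end{proof}

\section{Integration by parts for vector fields}\label{sec:parts}

Let $X$ be a vector field with continuous complex coefficients in an open set
$B\subset\R^n$. Integrals in this section are taken over $B$.

\begin{lem}\label{lem:jacobian}
Suppose that $g_0,\dots,g_n$ and $Xg_1,\dots,Xg_n$ belong to $\Cl^1(B)$, and that
$g_0$ has compact support. Then
\begin{equation}\label{eq:jacobian}
\int(Xg_0)\,\dd g_1\wedge\dots\wedge\dd g_n
+\sum_{j=1}^n\int g_0\,\dd g_1\wedge\dots\wedge\dd(Xg_j)\wedge\dots\wedge\dd g_n=0.
\end{equation}
\end{lem}

\begin{proof}
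For $0\le j\le n$, let $\omega_j$ be the product
$\dd g_0\wedge\dots\wedge\dd g_n$ with the factor $\dd g_j$ omitted. In the square
matrix with rows $(Xg_j,\partial_1g_j,\dots,\partial_ng_j)$, the first column is a
linear combination of the others. Expanding the determinant along this column
gives
\begin{equation}\label{eq:det}
\sum_{j=0}^n(-1)^j(Xg_j)\,\omega_j=0.
\end{equation}
Next, $\int\dd h_1\wedge\dots\wedge\dd h_n=0$ whenever $h_1,\dots,h_n\in\Cl^1(B)$
and one of them has compact support. This is Stokes' theorem for smooth functions,
and it extends to $\Cl^1$ functions by mollification. For $1\le j\le n$, take
$h_j=g_0Xg_j$ and $h_l=g_l$ for $l\ne j$. Since
$\dd h_j=g_0\,\dd(Xg_j)+(Xg_j)\,\dd g_0$, we get
\[
\int g_0\,\dd g_1\wedge\dots\wedge\dd(Xg_j)\wedge\dots\wedge\dd g_n
=(-1)^j\int(Xg_j)\,\omega_j.
\]
Thus \eqref{eq:jacobian} is the integral of \eqref{eq:det}.
\end{proof}

\begin{prop}\label{prop:parts}
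Let $\phi\in\Cl^1(B)$ satisfy $X\phi=1$, and let $g$ have compact support in $B$.
Suppose that $X^jg$ and $X^jy_1,\dots,X^jy_n$ belong to $\Cl^1(B)$ for every
$j\in\Z_+$. Then \eqref{eq:formula} holds for all $\lambda>0$ and $k\in\Z_+$.
\end{prop}

\begin{proof}
For $\nu\in\Z_+^{n+1}$, set
\begin{equation}\label{eq:J}
J(\nu)=\int e^{-\lambda\phi}\,(X^{\nu_0}g)\,
\dd(X^{\nu_1}y_1)\wedge\dots\wedge\dd(X^{\nu_n}y_n).
\end{equation}
Apply Lemma \ref{lem:jacobian} to $g_0=e^{-\lambda\phi}X^{\nu_0}g$ and
$g_j=X^{\nu_j}y_j$. Since
$Xg_0=e^{-\lambda\phi}(X^{\nu_0+1}g-\lambda X^{\nu_0}g)$, the result is
\[
\lambda J(\nu)=J(\nu+e_0)+\dots+J(\nu+e_n),
\]
where $e_0,\dots,e_n$ are the unit multi-indices. Using this $k$ times gives
$\lambda^kJ(0)=\sum_{|\nu|=k}(k!/\nu!)J(\nu)$.
\end{proof}

The next lemma will bound the iterates that occur in \eqref{eq:J}.

\begin{lem}\label{lem:iter}
Let $b,c_1,\dots,c_{2n}$ and $\Phi$ be admissible near a compact set
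$K\subset\R^n\times\C^n$. Suppose that, for some $A\ge1$,
\begin{equation}\label{eq:coef}
\inf_K|b|\ge\frac1A,\qquad
\|b\|_s+\sum_{l=1}^{2n}\|c_l\|_s\le A^{s+1}M_s,\quad s\in\Z_+.
\end{equation}
Put $Y=b^{-1}\sum_lc_l\partial_l$ and $R=3A^3$. If $\|\Phi\|_r\le DM_r$ for all
$r\le k$, then
\[
\|Y^j\Phi\|_r\le DR^{2j+r}M_{j+r},\qquad j+r\le k.
\]
\end{lem}

\begin{proof}
Write $\Phi_j=Y^j\Phi$. The case $j=0$ follows from the hypothesis. We use
induction on $j$ and, for fixed $j\ge1$, induction on $r$. Apply
$\partial^\alpha$, with $|\alpha|=r$, to the identity
$b\,\Phi_j=\sum_lc_l\,\partial_l\Phi_{j-1}$, and isolate the term
$b\,\partial^\alpha\Phi_j$. As in \eqref{eq:leibniz}, we obtain
\[
\frac1A\|\Phi_j\|_r\le
\sum_{s=1}^r\binom rsA^{s+1}M_s\|\Phi_j\|_{r-s}
+\sum_{s=0}^r\binom rsA^{s+1}M_s\|\Phi_{j-1}\|_{r-s+1},
\]
the first sum being empty when $r=0$. By induction, the two norms on the right are
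at most $DR^{2j+r-s}M_{j+r-s}$ and $DR^{2j+r-s-1}M_{j+r-s}$, respectively.
Moreover $\binom rsM_sM_{j+r-s}\le M_{j+r}$ by \eqref{eq:M1}. Therefore
\[
\|\Phi_j\|_r\le DR^{2j+r}M_{j+r}\,(A^2+A)\sum_{s\ge1}\Big(\frac AR\Big)^s
=DR^{2j+r}M_{j+r}\,\frac{A^2+A}{3A^2-1},
\]
and the last fraction is at most $1$.
\end{proof}

\section{Nonlinear PDEs}\label{sec:pde}

Let $n=N+1$, $y=(x,t)$ and $\zeta=(\zeta_0,\dots,\zeta_N)$. Throughout this
section $\Omega'\subset\R^n$ and $\Omega''\subset\C^n$ are open,
$f\in\A(\Omega'\times\Omega'')$, and $u\in\Cl^2(\Omega')$ is a solution of
\eqref{eq:pde} such that $(u,u_x)$ takes values in $\Omega''$. Thus
\[
w(y)=\big(y,u(y),u_x(y)\big)
\]
is a $\Cl^1$ map from $\Omega'$ to $\Omega'\times\Omega''$. With
$a=(-f_{\zeta_1},\dots,-f_{\zeta_N},1)$, we have $L^u=(a\circ w)\cdot\nabla_y$ and
\[
\Char(L^u)=\big\{(y,\xi)\in\Omega'\times(\R^n\setminus\{0\}):
a(w(y))\cdot\xi=0\big\}.
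\]
The Hamiltonian vector field of \cite{HT} is
\[
H=a\cdot\nabla_y
+\Big(f-\sum_{j=1}^N\zeta_jf_{\zeta_j}\Big)\frac{\partial}{\partial\zeta_0}
+\sum_{j=1}^N\big(f_{x_j}+\zeta_jf_{\zeta_0}\big)\frac{\partial}{\partial\zeta_j}.
\]
Its coefficients belong to $\A(\Omega'\times\Omega'')$.

\begin{lem}\label{lem:chain}
If $\Phi$ is admissible, then $L^u(\Phi\circ w)=(H\Phi)\circ w$ wherever
$\Phi\circ w$ is defined.
\end{lem}

\begin{proof}
Since $\Phi$ is holomorphic in $\zeta$, the chain rule reduces the statement to
the case where $\Phi$ is one of the coordinates $y_l$, $\zeta_j$. For $y_l$ it is
the definition of $L^u$, and for $\zeta_0$ it is equation \eqref{eq:pde}. For
$\zeta_j$ with $j\ge1$ it reads
\[
u_{x_jt}-\sum_{l=1}^N(f_{\zeta_l}\circ w)\,u_{x_jx_l}
=f_{x_j}\circ w+(f_{\zeta_0}\circ w)\,u_{x_j},
\]
which is the derivative of \eqref{eq:pde} with respect to $x_j$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.5]{BS1}}]\label{thm:main}
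Let $\M$ be a regular sequence, and let $f\in\Ci(\Omega'\times\Omega'')$ be of
class $\Cm$ in $(x,t)$ and holomorphic in $\zeta$. Then every solution
$u\in\Cl^2(\Omega')$ of $u_t=f(x,t,u,u_x)$ satisfies
\[
\WF_\M(u)\subset\Char(L^u).
\]
\end{thm}

\begin{proof}
Fix $(y_0,\xi_0)$ with $a(w(y_0))\cdot\xi_0\neq0$.

\emph{Step 1: the phase.} For parameters $z\in\R^n$, $\xi\ne0$ and
$\kappa\in\{0,1\}$, put
\[
\phi(y)=i(y-z)\cdot\frac{\xi}{|\xi|}+\kappa|y-z|^2,\qquad
b(y,\zeta)=H\phi=a(y,\zeta)\cdot\Big(i\frac{\xi}{|\xi|}+2\kappa(y-z)\Big).
\]
For $\kappa=1$ the function $e^{-|\xi|\phi}$ is the kernel of the FBI transform.
The value $\kappa=0$ is included only for Remark \ref{rmk:other}.

By continuity, there are a ball $B=B_{4\rho}\Subset\Omega'$ and an open cone
$\Gamma\ni\xi_0$ such that $|b|$ has a positive lower bound on
$K=w(\overline B)$, uniformly for $z\in B$, $\xi\in\Gamma$ and
$\kappa\in\{0,1\}$. We restrict the parameters to these sets. All constants below
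are independent of them and of $k$.

The function $b$ is a linear combination, with bounded coefficients, of the fixed
functions $a_l$ and $y_la_l$, which lie in $\A(\Omega'\times\Omega'')$. Hence
$Y=b^{-1}H$ satisfies \eqref{eq:coef} on $K$ with a single constant $A$. On $B$,
let $X=(b\circ w)^{-1}L^u$. Lemma \ref{lem:chain} gives $X\phi=1$ and, by
induction,
\begin{equation}\label{eq:XY}
X^j(\Phi\circ w)=(Y^j\Phi)\circ w\in\Cl^1(B),\qquad j\in\Z_+,
\end{equation}
for every $\Phi$ that is admissible near $K$.

\emph{Step 2: integration by parts.} Let $\chi_k$ be as in Lemma
\ref{lem:cutoff}. We use \eqref{eq:XY} for $\Phi=\chi_k(y)\zeta_0$ and for
$\Phi=y_l$, whose compositions with $w$ are $\chi_ku$ and $y_l$. Since
$r!\le M_r$, there is a constant $C_1$ such that
\[
\|\chi_k\zeta_0\|_r\le C_1^{k+1}M_r\quad(r\le k),\qquad
\|y_l\|_r\le C_1M_r\quad(r\in\Z_+).
\]
Lemma \ref{lem:iter} now bounds $\|Y^j(\chi_k\zeta_0)\|_0$ for $j\le k$, and
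$\|Y^jy_l\|_1$ for all $j$. The first derivatives of $w$ are bounded on $B$, so
on $B$ we have
\[
|X^j(\chi_ku)|\le C_1^{k+1}R^{2j}M_j,\qquad
|\nabla(X^jy_l)|\le C_2R^{2j}M_{j+1},\qquad j\le k.
\]
Take $g=\chi_ku$ and $\lambda=|\xi|$ in \eqref{eq:J}. Since
$|e^{-\lambda\phi}|\le1$, Hadamard's inequality for determinants and
\eqref{eq:M1} give, for $|\nu|=k$,
\[
|J(\nu)|\le|B|\,C_1^{k+1}C_2^nR^{2k}\,M_{\nu_0}M_{\nu_1+1}\cdots M_{\nu_n+1}
\le|B|\,C_1^{k+1}C_2^nR^{2k}\,M_{k+n}.
\]
Proposition \ref{prop:parts} applies by \eqref{eq:XY}, and the multinomial
coefficients in \eqref{eq:formula} add up to $(n+1)^k$. Using \eqref{eq:M2} with
$p=n$, we conclude that
\begin{equation}\label{eq:decay}
\Big|\int e^{-|\xi|\phi}\chi_ku\,\dd y\Big|\le C_3^{k+1}M_k|\xi|^{-k},
\qquad k\in\Z_+.
\end{equation}

\emph{Step 3: a fixed cutoff.} Let $\chi\in\Ci_c(\Omega')$ be equal to $1$ on
$B_{2\varepsilon}$, where $0<\varepsilon\le\rho$. The functions $(\chi-\chi_k)u$
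vanish on $B_{2\varepsilon}$ and form a bounded set in $L^1$. Hence, for
$z\in B_\varepsilon$,
\[
|\F[(\chi-\chi_k)u](z,\xi)|\le C_4e^{-\varepsilon^2|\xi|}
\le C_4\,\varepsilon^{-2k}k!\,|\xi|^{-k}
\le C_4\,\varepsilon^{-2k}M_k|\xi|^{-k}.
\]
Adding \eqref{eq:decay} with $\kappa=1$, we obtain the estimate of Definition
\ref{def:WF} on $B_\varepsilon\times\Gamma$. Thus $(y_0,\xi_0)\notin\WF_\M(u)$.
\end{proof}

\begin{rmk}\label{rmk:other}
The sequence $\chi_ku$ is bounded in $\mathcal E'(\Omega')$ and agrees with $u$ on
$B_{2\rho}$. For $\kappa=0$, estimate \eqref{eq:decay} says that
$|\widehat{\chi_ku}(\xi)|\le C_3^{k+1}M_k|\xi|^{-k}$ in $\Gamma$. This is exactly
H\"ormander's definition of $(y_0,\xi_0)\notin\WF_\M(u)$; see
\cite[Section 8.4]{hormander} and \cite[Section 3]{furdos}. Also, condition d) was
never used. We may therefore take $M_k=k!$, which gives the analytic theorem of
\cite{HT} without the Cauchy-Kowalevski theorem.
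\end{rmk}

The proof of \eqref{eq:main} is complete. The approximate solutions of $L^u$ in
\cite[Theorem 4.3]{BS1} played no part in it, but they are of independent
interest. We close by showing that they too follow from Lemmas \ref{lem:iter} and
\ref{lem:chain}, by Borel's classical device of cutting off each term of a formal
series.

\begin{prop}\label{prop:approx}
Let $U\subset\R^N$ be open and bounded, with
$\overline U\times[-\delta,\delta]\subset\Omega'$ and $0<\delta\le1$. Let $g$ be
one of the functions $x_1,\dots,x_N,u$. Then there are $G\in\Cl^1(U\times\R)$ and
$C>0$ such that
\[
G(x,0)=g(x,0),\qquad|L^uG(x,t)|\le C^{k+1}m_k|t|^k
\]
for all $x\in U$, $|t|<\delta$ and $k\in\Z_+$.
\end{prop}

\begin{proof}
Put $g_j=(-L^u)^jg/j!$. By Lemma \ref{lem:chain}, Lemma \ref{lem:iter} with $b=1$,
and \eqref{eq:M2}, the function $g_j$ is $\Cl^1$, and it is bounded together with
its first derivatives by $C_5^{j+1}m_j$ on $U\times(-\delta,\delta)$. Set $q_0=1$,
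and recall that $q_j=m_j/m_{j-1}$ is nondecreasing and at most $c^j$. Choose
$\sigma\in\Ci_c((-1,1))$ equal to $1$ on $[-1/2,1/2]$. For $Q>1/\delta$, define
\[
\sigma_j(t)=\sigma(Qq_jt),\qquad G=\sum_{j\ge0}\sigma_jt^jg_j,\qquad
E_j=t^j\big(\sigma_j'g_j+(j+1)(\sigma_{j+1}-\sigma_j)g_{j+1}\big).
\]
There is a constant $C_6$, independent of $Q$, such that
$|E_j|\le QC_6^{j+1}m_j|t|^j$ and such that, for $j\ge1$, the function
$\sigma_jt^jg_j$ and each term in the Leibniz expansion of its first derivatives
are bounded by $QC_6^{j+1}m_{j-1}|t|^{j-1}$. We fix $Q\ge2C_6$.

On the support of $\sigma_j$, $j\ge1$, we have $Qq_j|t|\le1$, and hence
$m_{j-1}|t|^{j-1}\le Q^{1-j}$. So the series for $G$ converges in $\Cl^1$. Its sum
equals $g$ at $t=0$ and vanishes for $|t|\ge1/Q$, so it extends by zero to
$U\times\R$. Since $L^ut=1$ and $L^ug_j=-(j+1)g_{j+1}$, we have $L^uG=\sum_jE_j$.

The term $E_j$ vanishes unless $Qq_j|t|\le1\le2Qq_{j+1}|t|$. In that range,
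\[
m_j(Q|t|)^j\le m_k(2Q|t|)^k,\qquad k\in\Z_+,
\]
by the first inequality when $k\le j$ and by the second when $k>j$. Therefore
\[
|L^uG|\le QC_6\sum_{j\ge0}\Big(\frac{C_6}{Q}\Big)^jm_k(2Q|t|)^k
\le Q^2m_k(2Q|t|)^k.\qedhere
\]
\end{proof}

\end{document}
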